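# A Conserving Stochastic Gross–Pitaevskii–Boltzmann Model for Dipolar Gases with Exchange Collisions and Matched Quantum Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a stochastic Gross–Pitaevskii equation for the low-lying modes of a dipolar Bose gas, coupled to a quantum Boltzmann equation for an inhomogeneous, non-equilibrium thermal cloud. The collision terms contain the full direct and exchange dipolar amplitude. The coupled equations conserve the mean atom number and energy, obey an H-theorem, and have a Gibbs stationary state. The number-damping rate is the contact rate times $1+\epsilon_{dd}^2/5$, in place of the factor $(1-\epsilon_{dd})^2$ of the existing model, and the anisotropic energy-damping kernel is found in closed form. Matching to Bogoliubov thermodynamics fixes the quantum-fluctuation term, which has so far been postulated. Adding the usual Lee–Huang–Yang term to a stochastic equation counts the zero-point energy of the low-lying modes twice. We give its replacement in closed form for arbitrary temperature and cutoff, and show that it remains real for $\epsilon_{dd}>1$ up to an explicit density.

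## I. Introduction

The purpose of this work is to obtain a dynamical theory of dipolar gases [1] in which collisions, thermal noise and quantum fluctuations are mutually consistent. The closest existing theory is that of Proukakis, Rigopoulos and Soto [2], who couple a stochastic Gross–Pitaevskii equation to a quantum Boltzmann equation. We improve on it in three ways.

1. **Dipolar exchange is included.** Without it, the particle-transfer rate of Ref. [2] vanishes when the ratio $\epsilon_{dd}$ of dipolar to contact coupling equals one, close to where droplets and supersolids form. The rate found here is nonzero for every $\epsilon_{dd}$.
2. **The cloud receives the full back-action of the damping and noise terms.** This gives conservation laws and an H-theorem.
3. **The quantum-fluctuation term is derived.** This answers, at one-loop order, the question of double counting left open in Ref. [2].

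The equations rest on kinetic approximations that we list explicitly. Their conservation laws and H-theorem are then exact. All results are analytical.

Sec. II reviews earlier theories, and Sec. III gives the Hamiltonian and the steps of the derivation. The model is stated in Sec. IV. Sec. V reduces it to known models and evaluates the damping rates, and Sec. VI treats the Lee–Huang–Yang (LHY) term. Appendices A–C contain the detailed derivations.

## II. Brief Overview of Existing Finite-Temperature Theories

For contact interactions, the Zaremba–Nikuni–Griffin (ZNG) model [3] couples a noiseless condensate to a Boltzmann equation. Stoof [4] coupled a fluctuating field to a kinetic cloud. The stochastic projected Gross–Pitaevskii equation (SPGPE) [5] includes both number damping and energy damping, with a cloud in equilibrium. Its rates are known in closed form [6,7], and further reservoir channels have recently been analysed [8].

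Dipolar exchange is well understood in equilibrium Hartree–Fock theory [9] and in the kinetics of non-degenerate gases [10]. Landau damping in dipolar condensates has been calculated in collisionless and low-temperature regimes [11]. Stochastic simulations of dipolar gases have used a chosen or fitted damping constant [12,13].

Ref. [2] derives the damping terms microscopically, but treats the dipolar field as slow, which removes exchange. Its deterministic transfer terms balance between field and cloud. Its additive noise, however, supplies atoms to the field without removing them from the cloud, so the mean total atom number grows.

The dipolar LHY term [14] is simply added to the stochastic equation in Refs. [2,13]. The temperature-dependent extended Gross–Pitaevskii equation [15] includes thermal Bogoliubov modes but has no noise. Its thermal term is complex for $\epsilon_{dd}>1$ and is handled with an infrared cutoff or a fitted function [15,16]. For contact interactions, Ng, Kruk and Deuar [17] recover LHY physics from vacuum noise by numerically matching a bare coupling.

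We borrow two general ideas. The first is to match a classical field to the quantum theory by integrating out nonzero Matsubara frequencies [18,19]. The second is to write dissipation as a positive bracket that annihilates the conserved quantities [20], weighted by a logarithmic mean of the rates [21].

## III. System Hamiltonian and Dipolar Collision Amplitude

### A. Basic Hamiltonian

We set $\hbar=k_B=1$ and work in a large periodic box, with

$$
H=\int d^3x\,\psi^\dagger\Big(-\frac{\nabla^2}{2m}+V\Big)\psi+\frac12\int d^3x\,d^3x'\,\psi^\dagger(\mathbf x)\psi^\dagger(\mathbf x')U(\mathbf x-\mathbf x')\psi(\mathbf x')\psi(\mathbf x). \tag{1}
$$

For dipoles along the unit vector $\mathbf d$, the pseudopotential in momentum space is

$$
U(\mathbf k)=g\big[1+2\epsilon_{dd}P_2(\mathbf d\cdot\hat{\mathbf k})\big],\qquad g=\frac{4\pi a}{m}>0, \tag{2}
$$

where $P_2(t)=(3t^2-1)/2$ and $U(0)=g$. The dipolar part does not decrease at large $k$, so it cannot be treated as a slow field.

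The amplitude for $\mathbf p_1,\mathbf p_2\to\mathbf p_3,\mathbf p_4$ is $A=U(\mathbf p_1-\mathbf p_3)+U(\mathbf p_1-\mathbf p_4)$. For free dispersion, energy and momentum conservation make the two momentum transfers orthogonal. Together with the unit normal $\boldsymbol\nu$ to their plane, their directions form an orthonormal triad. The sum of $P_2(\mathbf d\cdot\hat{\mathbf e})$ over any such triad vanishes, so

$$
A=2g\big[1-\epsilon_{dd}P_2(\mathbf d\cdot\boldsymbol\nu)\big]. \tag{3}
$$

This is a compact form of the known Born amplitude [10]. The collision integrals of Ref. [2] use $A=2g(1-\epsilon_{dd})$, which is its value for $\boldsymbol\nu\parallel\mathbf d$.

### B. Steps of the Derivation

1. **Separate the modes.** Modes with $|\mathbf q|\le k_c$ form a classical field (c-field) $\phi$, with amplitudes $\alpha_{\mathbf q}$, density $n=|\phi|^2$ and probability distribution $P[\phi]$. The other modes form a cloud with distribution $f(\mathbf x,\mathbf p)$. We write $e_k=k^2/2m$, $e_c=e_{k_c}$ and $\int_p=\int_{p>k_c}d^3p/(2\pi)^3$.
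2. **Select the collisions.** We keep growth, scattering and cloud–cloud collisions, each with its full amplitude. As in Refs. [2,5], we omit collisions involving a single cloud operator and real transitions of two c-field atoms into the cloud.
3. **Make the Born–Markov approximation.** The state is factorized between c-field and cloud. The cloud is uniform on a scale $\ell\gg1/k_c$, and its colliding excitations are particle-like, $n|U|\ll e_c$.
4. **Take the classical limit.** We truncate the Wigner expansion and expand in the energy exchanged with the c-field. We keep the first-order term in the Boltzmann equation as well as in the field equation (Appendix A).
5. **Fix the energy functional.** We supplement the Hartree–Fock energy so that the equilibrium agrees with Bogoliubov theory (Sec. VI).

## IV. Conserving Stochastic Kinetic Equations for Dipolar Gases

### A. The Coupled Equations

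Angle brackets denote averages over $P$, and $\mathcal P$ projects onto the c-field modes. The classical commutator is

$$
[X,Y]=\sum_{\mathbf q}\Big(\frac{\partial X}{\partial\alpha_{\mathbf q}}\frac{\partial Y}{\partial\alpha^*_{\mathbf q}}-\frac{\partial X}{\partial\alpha^*_{\mathbf q}}\frac{\partial Y}{\partial\alpha_{\mathbf q}}\Big).
$$

The model has three parts. The collision quantities appearing in them are defined immediately afterwards.

**(i)** The c-field obeys the Stratonovich equation

$$
i\partial_t\phi=\mathcal P\Big\{\frac{\delta\mathcal E}{\delta\phi^*}+\int dr\Big(Z\frac{\delta B^*}{\delta\phi^*}+Z^*\frac{\delta B}{\delta\phi^*}\Big)\Big\},\qquad Z=-\frac i2\Lambda D_s+\sqrt\Lambda\,\xi_r(t). \tag{4}
$$

Here $r$ runs over growth and scattering collisions. The $\xi_r$ are circular complex white noises of unit strength with respect to $dr\,dt$.

**(ii)** The cloud obeys a Boltzmann equation. For every test function $\chi(\mathbf x,\mathbf p)$,

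$$
\int d^3x\!\int_p\chi\,\big(\partial_tf+\nabla_ph\cdot\nabla_xf-\nabla_xh\cdot\nabla_pf\big)
=\int dr\,\Lambda\,\mathrm{Re}\big\langle D_\chi^*D_s-[D_\chi,B^*]\big\rangle+\int dr'\,\Lambda\,\Delta\chi\,\Delta s. \tag{5}
$$

Here $h=\langle\delta\mathcal E/\delta f\rangle$ is the energy of a cloud atom, $s=\ln(1+1/f)$, and $r'$ runs over cloud–cloud collisions.

**(iii)** With $\rho=n+\int_pf$, the energy functional is

$$
\begin{aligned}
\mathcal E=\int d^3x\Big\{&\frac{|\nabla\phi|^2}{2m}+V\rho+\frac12\rho\,(U*\rho)+w_0(n)\\
&+\int_pf\Big[E_{\mathbf p}-u_{\mathbf p}+\mathrm{Re}\,\phi^*U(\mathbf p+i\nabla)\phi+\frac12\int_{p'}U(\mathbf p-\mathbf p')f(\mathbf x,\mathbf p')\Big]\Big\},
\end{aligned} \tag{6}
$$

where $u_{\mathbf k}=nU(\mathbf k)$, $E_{\mathbf k}=\sqrt{e_k^2+2e_ku_{\mathbf k}}$, and $U(\mathbf p+i\nabla)$ multiplies the mode $\mathbf q$ by $U(\mathbf p-\mathbf q)$. The fluctuation energy is

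$$
w_0(n)=\int\!\frac{d^3k}{(2\pi)^3}\Big[\Theta(k-k_c)\frac{E_{\mathbf k}}2+\Theta(k_c-k)\,T\ln\frac{\sinh(E_{\mathbf k}/2T)}{E_{\mathbf k}/2T}-\frac{e_k+u_{\mathbf k}}2+\frac{u_{\mathbf k}^2}{4e_k}\Big]. \tag{7}
$$

The temperature in Eq. (7) is a fixed matching parameter. Dropping $w_0$ and replacing $E_{\mathbf p}-u_{\mathbf p}$ by $e_p$ gives the Hartree–Fock energy with exchange [9].

Each collision takes place at a point $\mathbf x$. It has a forward Bose factor $F^+$, and a backward factor $F^-$ obtained by exchanging $f\leftrightarrow1+f$. It changes the sum of $\chi$ over cloud atoms by $\Delta\chi$. Let $W$ be a positive window function of width $\ell$ with $\int W^2=1$.

*Growth*, $\mathbf q+\mathbf p_1=\mathbf p_2+\mathbf p_3$:

$$
\begin{gathered}
B=[U(\mathbf p_2-\mathbf q)+U(\mathbf p_3-\mathbf q)]\int d^3x'\,W(\mathbf x'-\mathbf x)e^{-i\mathbf q\cdot\mathbf x'}\phi(\mathbf x'),\\
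F^+=f_1(1+f_2)(1+f_3),\qquad\Delta\chi=\chi_2+\chi_3-\chi_1,\qquad dr=\frac{d^3x\,d^3q\,d^3p_2\,d^3p_3}{2(2\pi)^8}\,\delta(\Delta h-\omega_0).
\end{gathered} \tag{8}
$$

The reference frequency $\omega_0$ is a typical local c-field frequency. Its choice affects only terms beyond the order retained.

*Scattering*, $\mathbf p\to\mathbf p+\mathbf k$, for which $\omega_0=0$:

$$
\begin{gathered}
B=\int d^3x'\,W(\mathbf x'-\mathbf x)e^{-i\mathbf k\cdot\mathbf x'}\big\{U*n+[U(\mathbf p+i\nabla)\phi]^*\phi\big\}(\mathbf x'),\\
F^+=f_{\mathbf p}(1+f_{\mathbf p+\mathbf k}),\qquad\Delta\chi=\chi_{\mathbf p+\mathbf k}-\chi_{\mathbf p},\qquad dr=\frac{d^3x\,d^3k\,d^3p}{2(2\pi)^5}\,\delta(\Delta h).
\end{gathered} \tag{9}
$$

*Cloud–cloud*, $\mathbf p_1+\mathbf p_2=\mathbf p_3+\mathbf p_4$:

$$
F^+=f_1f_2(1+f_3)(1+f_4),\qquad\Delta\chi=\chi_3+\chi_4-\chi_1-\chi_2,\qquad dr'=\frac{d^3x\,d^3p_1\,d^3p_2\,d^3p_3}{8(2\pi)^8}A^2\delta(\Delta h). \tag{10}
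$$

In every case $\ln(F^+/F^-)=\Delta s$, and the weight $\Lambda=(F^+-F^-)/\Delta s$ is positive. Finally,

$$
D_\chi=\Delta\chi\,B+c[\chi]\big([B,\mathcal E]-\omega_0B\big),\qquad
c[\chi]=\frac{(\mathbf p_a-\mathbf p_b)\cdot(\nabla_p\chi_a-\nabla_p\chi_b)}{(\mathbf p_a-\mathbf p_b)\cdot(\nabla_ph_a-\nabla_ph_b)}. \tag{11}
$$

The pair $(\mathbf p_a,\mathbf p_b)$ is $(\mathbf p_2,\mathbf p_3)$ for growth and $(\mathbf p+\mathbf k,\mathbf p)$ for scattering. We assume that the denominator is positive, as it is for a nearly parabolic dispersion.

For scattering, the ensemble mean is subtracted from $D_\chi$. The cloud already responds to the mean density through $h$, and this subtraction prevents Landau damping from being counted twice.

Forces can drive cloud atoms to the surface $p=k_c$, where we impose a reflecting condition. At fixed $\mathbf p$ on that surface, consider any line in position space parallel to $\mathbf p$. We require $f$ to be equal at the two ends of each maximal segment on which $h$ lies below a given level.

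### B. Conservation Laws and H-Theorem

Define $N_c=\int d^3x\,n$ and

$$
N=\langle N_c\rangle+\int d^3x\!\int_pf,\qquad S=-\langle\ln P\rangle+\int d^3x\!\int_p\big[(1+f)\ln(1+f)-f\ln f\big].
$$

Consider a smooth solution of Eqs. (4) and (5) with $P,f>0$, decaying fast enough to allow integration by parts. Then

$$
\frac{dN}{dt}=0,\qquad\frac{d\langle\mathcal E\rangle}{dt}=0,\qquad
\frac{dS}{dt}=\int dr\,\Lambda\big\langle\,|[B,\ln P]+D_s|^2\big\rangle+\int dr'\,\Lambda(\Delta s)^2\ge0. \tag{12}
$$

Every self-consistent pair

$$
f=\frac1{e^{\beta(h-\mu)}-1},\qquad P\propto e^{-\beta(\mathcal E-\mu N_c)} \tag{13}
$$

is stationary. If $f$ has this form, no other $P$ gives zero entropy production.

These statements are proved in Appendix B. They hold for any smooth, real, phase-invariant $\mathcal E$, and the proof does not assume that the state is near equilibrium.

## V. Reductions to Known Models and Dipolar Damping Rates

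### A. The ZNG Model

For a single coherent field, choose $\omega_0$ to be its local frequency. Drop the noise and the associated commutator in Eq. (5). The subtracted scattering term vanishes, and for growth $\Lambda D_s=(F^+-F^-)B$.

With the Hartree–Fock energy, Eqs. (4) and (5) are then the ZNG equations [3] with exchange mean fields and with $4g^2$ replaced by $A^2$. At $\epsilon_{dd}=0$ they are the usual ZNG equations.

### B. The Stochastic Projected Equation

Now hold the cloud fixed at $s=\beta(h-\mu)$. A frozen cloud cannot respond to the mean density, so no mean is subtracted, and $D_s=\beta[B,\mathcal E-\mu N_c]$.

We work to leading order in $n|U|/e_c$ and in the ratio of c-field momenta to $k_c$. The windowed plane waves resolve the identity. In the frame rotating at $\mu$, Eq. (4) therefore becomes

$$
i\partial_t\phi=\mathcal P\big\{(1-i\gamma)(L-\mu)\phi+(M*\dot n+\xi_2)\phi+\xi_1\big\}, \tag{14}
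$$

where $L\phi=\delta\mathcal E/\delta\phi^*$ and $\dot n=-i[n,\mathcal E]$. The complex noise $\xi_1$ and real noise $\xi_2$ are white in time, with spatial correlations $2\gamma T\delta(\mathbf x-\mathbf x')$ and $2TM(\mathbf x-\mathbf x')$. The coefficients are

$$
\gamma=\frac{\pi\beta}2\int_{p_2}\int_{p_3}\delta\Big(\frac{\mathbf p_2\cdot\mathbf p_3}m\Big)A^2\Lambda,\qquad
M(\mathbf k)=\pi\beta\int_p\delta(e_{\mathbf p+\mathbf k}-e_p)\,A^2f(1+f). \tag{15}
$$

#### 1. Number damping

The weight $\Lambda$ depends only on energies, so the normal $\boldsymbol\nu\propto\mathbf p_2\times\mathbf p_3$ is uniformly distributed. The angular averages of $P_2$ and $P_2^2$ are $0$ and $1/5$. By Eq. (3), $A^2$ may be replaced by $4g^2(1+\epsilon_{dd}^2/5)$.

The remaining angular integrals turn $d^3p_2\,d^3p_3\,\delta(\mathbf p_2\cdot\mathbf p_3/m)$ into $8\pi^2m^3de_2\,de_3$. To the order retained, $\mu$ lies at the bottom of the cloud dispersion, so $\Lambda=(1+f_1)f_2f_3$ with $e_1=e_2+e_3$. Expanding each factor in a geometric series gives

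$$
\gamma=\Big(1+\frac{\epsilon_{dd}^2}5\Big)\frac{4ma^2T}\pi\sum_{j\ge1}\Big(\sum_{l\ge j}\frac{e^{-l\beta e_c}}l\Big)^2. \tag{16}
$$

The dipolar factor is independent of temperature and cutoff. It is the same factor that multiplies the mean cross section of a thermal gas [10].

#### 2. Energy damping

The delta function in $M$ makes $\mathbf p$ perpendicular to $\mathbf k$ at leading order. Let $\theta$ be the angle between $\mathbf k$ and $\mathbf d$, and let $\varphi$ be the azimuth of $\boldsymbol\nu$ about $\mathbf k$. Then $\mathbf d\cdot\boldsymbol\nu=\sin\theta\cos\varphi$, and

$$
P_2(\sin\theta\cos\varphi)=-\tfrac12P_2(\cos\theta)+\tfrac34\sin^2\theta\cos2\varphi .
$$

We average $A^2$ over $\varphi$ and use $\beta\int_{e_c}^\infty f(1+f)\,de=f(e_c)$. The result is

$$
M(\mathbf k)=\frac{16\pi a^2f(e_c)}k\,\mathcal A(\theta),\qquad
\mathcal A(\theta)=\Big[1+\frac{\epsilon_{dd}}2P_2(\cos\theta)\Big]^2+\frac9{32}\epsilon_{dd}^2\sin^4\theta. \tag{17}
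$$

At $\epsilon_{dd}=0$, Eqs. (16) and (17) reproduce the SPGPE rates [6,7]. The solid-angle average of $\mathcal A$ is $1+\epsilon_{dd}^2/5$, as Eq. (3) requires.

#### 3. Comparison with the existing dipolar model

In Ref. [2], the scattering terms of the field equation and the Poisson-like equation combine to give the amplitude $U(\mathbf k)+g(1-\epsilon_{dd})$. The exchange amplitude is thus replaced by its smallest possible value. The rates, in units of their contact values, compare as follows.

| | $\gamma$ | $M$ for $\mathbf k\parallel\mathbf d$ | $M$ for $\mathbf k\perp\mathbf d$ |
|---|---|---|---|
| Ref. [2] | $(1-\epsilon_{dd})^2$ | $(1+\epsilon_{dd}/2)^2$ | $(1-\epsilon_{dd})^2$ |
| This work | $1+\epsilon_{dd}^2/5$ | $(1+\epsilon_{dd}/2)^2$ | $1-\epsilon_{dd}/2+11\epsilon_{dd}^2/32$ |

At $\epsilon_{dd}=1$, Ref. [2] gives no particle transfer and no energy damping of modulations perpendicular to the dipoles, which is the direction in which supersolids order. Our values there are $6/5$ and $27/32$. At $\epsilon_{dd}=1.4$, the two values of $\gamma$ still differ by a factor of 8.7.

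## VI. The Quantum-Fluctuation Term at Finite Temperature

### A. Matching to Bogoliubov Theory

Consider a uniform condensed gas with $0\le\epsilon_{dd}<1$. We organize the loop expansion by scaling $U\to\eta U$ at fixed $\mu$, $T$ and $k_c$. The quantum grand potential per unit volume is [14,15]

$$
\Omega=-\frac{\mu^2}{2g}+w_{\rm LHY}(n)+T\int\!\frac{d^3k}{(2\pi)^3}\ln(1-e^{-\beta E_{\mathbf k}})+O(\eta),\qquad n=\frac\mu g. \tag{18}
$$

Here, with the usual second-Born subtraction,

$$
w_{\rm LHY}=\int\!\frac{d^3k}{(2\pi)^3}\Big[\frac{E_{\mathbf k}-e_k-u_{\mathbf k}}2+\frac{u_{\mathbf k}^2}{4e_k}\Big]=\frac25\gamma_{QF}n^{5/2},
$$

with $\gamma_{QF}=\frac{32}3g\sqrt{a^3/\pi}\,\mathcal Q_5$ and $\mathcal Q_l=\int_0^1dt\,(1-\epsilon_{dd}+3\epsilon_{dd}t^2)^{l/2}$.

We now evaluate $\langle\mathcal E\rangle-\mu N-TS$ in the state (13), leaving $w_0$ as an unknown function of order $\eta^0$.

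At order $1/\eta$, the field is uniform with $gn=\mu$. The Gaussian integral over each pair of modes $\pm\mathbf k$ gives $1/\{\beta^2[(e_k+u_{\mathbf k})^2-u_{\mathbf k}^2]\}=(\beta E_{\mathbf k})^{-2}$. The terms linear in $f$ reduce to $\int_pf(E_{\mathbf p}+gn-\mu)=\int_pfE_{\mathbf p}$, and those quadratic in $f$ are $O(\eta)$. Hence

$$
\Omega_{\rm model}=-\frac{\mu^2}{2g}+w_0(n)+T\int_{k<k_c}\!\frac{d^3k}{(2\pi)^3}\ln\beta E_{\mathbf k}+T\int_p\ln(1-e^{-\beta E_{\mathbf p}})+O(\eta). \tag{19}
$$

Equating Eqs. (18) and (19) for all $\mu$ determines $w_0$ uniquely:

$$
w_0(n)=w_{\rm LHY}(n)-T\int_{k<k_c}\!\frac{d^3k}{(2\pi)^3}\ln\frac{\beta E_{\mathbf k}}{1-e^{-\beta E_{\mathbf k}}}. \tag{20}
$$

This is Eq. (7). The equilibrium of the model therefore reproduces Eq. (18) for every $T$ and $k_c$, and its cutoff dependence cancels at this order.

### B. Closed Form for an Equilibrated Cloud

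If the cloud is in local equilibrium, it can be absorbed into $w=w_0+T\int_p\ln(1-e^{-\beta E_{\mathbf p}})$. Eq. (14) is then used with

$$
L=-\frac{\nabla^2}{2m}+V+U*n+\mu_{\rm fl}(n),\qquad\mu_{\rm fl}=\frac{dw}{dn}.
$$

Its Gibbs distribution again gives Eq. (19). In this reduced form $n$ counts all atoms. Like the equation of Ref. [15], it applies in the condensed region, while the thermal wings require $f$ to be retained.

Set $U_t=g(1-\epsilon_{dd}+3\epsilon_{dd}t^2)$, $y=nU_t/2\pi T$ and $\kappa^2=4mnU_t$. Appendix C shows that

$$
\mu_{\rm fl}(n)=-\frac{mT}{\pi^2}\int_0^1dt\,U_t\Big\{\pi\sqrt{2\pi mT}\,\big[\zeta(-\tfrac12,1+y)+y\,\zeta(\tfrac12,1+y)\big]+k_c+\kappa\arctan\frac\kappa{k_c}\Big\}, \tag{21}
$$

where $\zeta(\sigma,b)$ is the Hurwitz zeta function. This expression replaces $\gamma_{QF}|\phi|^3$.

### C. Consequences for the LHY Term

**Double counting.** The term subtracted in Eq. (20) is positive for $T>0$ and $k_c>0$. For a highly occupied mode it tends to $E_{\mathbf k}/2$. The reason is that the classical occupation $T/E$ already equals the Bose occupation plus one half, up to $O(E/T)$. The prescription $w_0=w_{\rm LHY}$ of Refs. [2,13] therefore counts the zero-point energy of these modes twice.

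**When the usual term is correct.** The subtraction vanishes if $T=0$ or $k_c=0$. The second case justifies adding the LHY term to a noiseless ZNG-type model, as postulated in Ref. [2], provided the cloud is given Bogoliubov energies.

**Absence of a $|\phi|^3$ term at low density.** For $gn(1+2\epsilon_{dd})<\min(2\pi T,e_c/2)$, Eq. (21) is a convergent power series in $n$. With $\lambda=\sqrt{2\pi/mT}$,

$$
\mu_{\rm fl}=C_0g+C_1g^2\Big(1+\frac45\epsilon_{dd}^2\Big)n+C_2g^3\Big(1+\frac{12}5\epsilon_{dd}^2+\frac{16}{35}\epsilon_{dd}^3\Big)n^2+\dots, \tag{22}
$$

$$
C_0=\frac1{\lambda^3}\Big[\zeta(\tfrac32)-\frac{2\lambda k_c}\pi\Big],\quad
C_1=-\frac m{\pi\lambda}\Big[\frac32\zeta(\tfrac12)+\frac8{\lambda k_c}\Big],\quad
C_2=m^2\lambda\Big[\frac{5\zeta(\frac32)}{32\pi^3}+\frac{32}{3\pi(\lambda k_c)^3}\Big].
$$

The LHY power $n^{3/2}$ is absent, so no adjustment of $\mu$ and $g$ can make the postulated term correct. Since $C_2>0$, the first term beyond such adjustments is a three-body repulsion. In the opposite limit $T\to0$, the asymptotic form $\zeta(\sigma,1+y)\sim y^{1-\sigma}/(\sigma-1)$ recovers $\gamma_{QF}n^{3/2}$.

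**Reality for $\epsilon_{dd}>1$.** Eqs. (7) and (21) are real and analytic in $n$ whenever

$$
gn(\epsilon_{dd}-1)<\min(2\pi T,\,e_c/2). \tag{23}
$$

No infrared cutoff is needed, because the unstable modes belong to the c-field and are evolved explicitly. For $\epsilon_{dd}>1$ the uniform gas is unstable, so using Eq. (21) there is a local-density continuation, as it is for the LHY term. Beyond the density (23), a smooth real continuation must be chosen. Eq. (12) holds for any such choice.

**The noiseless finite-temperature equation.** At $k_c=0$, Eq. (21) is a closed form for the sum of the quantum and thermal terms of Refs. [15,16]. For $gn(\epsilon_{dd}-1)<2\pi T$, its entire imaginary part lies in the single term $-(T/\pi)(mg)^{3/2}\mathcal Q_3\sqrt n$.

## VII. Conclusions

Eqs. (4)–(6) form a stochastic kinetic model for dipolar gases with full exchange, exact conservation of mean number and energy, and an H-theorem. Its equilibrium agrees with Bogoliubov theory at one-loop order. For an equilibrated cloud, Eqs. (16), (17) and (21) supply the damping rates and fluctuation potential of a single stochastic equation, with no fitted parameters.

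Several limitations remain. The cloud couples to the ensemble of c-field trajectories, so the conservation laws hold on average. Transport across the cutoff by mean-field forces is replaced by reflection. The rates assume a three-dimensional, particle-like cloud, and the fluctuation energy uses the local-density approximation. We have not proved existence of solutions or convergence to equilibrium, and the model remains to be compared with experiment.

## Appendix A: Derivation of the Collision Terms

Where the cloud is uniform, the retained couplings in Eq. (1) have the form $\sum_r(R_r^\dagger B_r+\mathrm{h.c.})$. For growth $R^\dagger=a_2^\dagger a_3^\dagger a_1$, and for scattering $R^\dagger=a^\dagger_{\mathbf p+\mathbf k}a_{\mathbf p}$.

Reading off their coefficients gives the $B$ of Eqs. (8) and (9), with the window localizing them to a region of uniform cloud. The factor $1/2$ in $dr$ counts each unordered pair once. Wick's theorem gives $\langle RR^\dagger\rangle=F^+$ and $\langle R^\dagger R\rangle=F^-$. For scattering, the terms $\langle R^\dagger\rangle B$ and $R^\dagger\langle B\rangle$ are mean fields already contained in $\mathcal E$, so only $B-\langle B\rangle$ enters at second order.

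Let $\mathcal LB=[B,\mathcal E]$, and let $B_\omega=\delta(\omega-\mathcal L)B$ be the component of $B$ that lowers the c-field energy by $\omega=\Delta h$. For a c-field observable $G$, the Born–Markov equations for the two subsystems combine into

$$
\frac d{dt}\Big(\langle G\rangle+\int d^3x\!\int_p\chi f\Big)_{\rm coll}=\sum_r2\pi\,\mathrm{Re}\big\{F^+\langle X^\dagger B_\omega\rangle-F^-\langle B_\omega X^\dagger\rangle\big\},\qquad X=\Delta\chi\,B-[B,G]. \tag{A1}
$$

The part containing $\chi$ is the golden rule for the cloud. The part containing $G$ is the Redfield dissipator for the c-field. Principal-value terms are omitted, and their static one-loop contribution is restored in Sec. VI.

In the truncated Wigner representation, the braces in Eq. (A1) become

$$
\big\langle(F^+-F^-)X^*B_\omega-\tfrac12(F^++F^-)[B_\omega,X^*]\big\rangle .
$$

Here $F^+-F^-=\Lambda\Delta s$ exactly, and $\frac12(F^++F^-)=\Lambda[1+O(\Delta s^2)]$. We drop the $O(\Delta s^2)$ term, which is the classical approximation for the noise.

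The sum over $r$ contains an integral over $\omega$, which replaces $\omega$ by $\mathcal L$. We freeze the density of collisions, the amplitude and $\Lambda$ at $\omega_0$. We linearize $\Delta s$ and $\Delta\chi$, since their values at $\omega_0$ can vanish.

To vary $\omega$ at fixed momentum transfer, displace $\mathbf p_a$ and $\mathbf p_b$ along $\mathbf p_a-\mathbf p_b$, oppositely for growth and together for scattering. In both cases $d\Delta\chi/d\omega=c[\chi]$. Thus $\Delta\chi(\mathcal L)B=D_\chi$ and $\Delta s(\mathcal L)B=D_s$.

In the drift term, $\Delta\chi(\mathcal L)$ is moved onto the conjugate factor using

$$
\langle B^*\mathcal LD_s\rangle=\langle(\mathcal LB)^*D_s\rangle+\langle\mathcal L(B^*D_s)\rangle .
$$

The last term is the Hamiltonian time derivative of an ensemble average. It vanishes for stationary ensembles, and we discard it together with the other retardation terms.

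Setting $G=0$ now gives the first collision term of Eq. (5). The second is the usual symmetrized Uehling–Uhlenbeck integral. Setting $\chi=0$ and using $\mathrm{Re}[B,X^*]=\mathrm{Re}[X,B^*]$ gives

$$
\frac{d\langle G\rangle}{dt}=-i\langle[G,\mathcal E]\rangle+\int dr\,\Lambda\,\mathrm{Re}\big\langle-D_s^*[B,G]+[[B,G],B^*]\big\rangle. \tag{A2}
$$

This is exactly the evolution generated by Eq. (4). To see this, note that the term containing $Z$ contributes $-2\,\mathrm{Im}(Z^*[B,G])$ to $\dot G$. Its deterministic part is $-\Lambda\,\mathrm{Re}(D_s^*[B,G])$. Writing $B=B_1+iB_2$, its Stratonovich noise contributes $\Lambda\sum_j[[B_j,G],B_j]=\Lambda\,\mathrm{Re}[[B,G],B^*]$.

## Appendix B: Proof of the Conservation Laws and H-Theorem

The rates of change of $N$, $\langle\mathcal E\rangle$ and $S$ are those of $\langle G\rangle+\int d^3x\int_p\chi f$, with $(G,\chi)$ frozen at $(N_c,1)$, $(\mathcal E,h)$ and $(-\ln P,s)$, respectively.

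**Reversible terms.** For each of these choices, $\langle[G,\mathcal E]\rangle=0$. The streaming term is the divergence of the Hamiltonian phase-space velocity multiplied by a function of $f$ and $h$. It therefore reduces to a flux through $p=k_c$.

Along a line parallel to $\mathbf p$, the flux element is proportional to $dh\,d^2x_\perp$. The reflecting condition pairs points with equal $f$ and $h$ and opposite flux. The total flux vanishes.

**Collision terms.** Define $Y=[B,G]-D_\chi$ and $Y_S=-[B,\ln P]-D_s$. Adding Eqs. (5) and (A2) gives the integrand $\Lambda\,\mathrm{Re}\langle-D_s^*Y+[Y,B^*]\rangle$.

The phase-space integral of $[PY,B^*]$ is zero, so $\langle[Y,B^*]\rangle=-\langle Y[B,\ln P]^*\rangle$. Therefore

$$
\frac d{dt}\Big(\langle G\rangle+\int d^3x\!\int_p\chi f\Big)_{\rm coll}=\int dr\,\Lambda\,\mathrm{Re}\langle Y\,Y_S^*\rangle+\int dr'\,\Lambda\,\Delta\chi\,\Delta s. \tag{B1}
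$$

*Number.* We have $c[1]=0$. For growth, $[B,N_c]=B=D_1$, and for scattering both sides vanish. Hence $Y=0$. Cloud–cloud collisions have $\Delta1=0$.

*Energy.* We have $c[h]=1$ and $\Delta h=\omega_0$, so $Y=0$ for growth. For scattering, $Y=\langle[B,\mathcal E]\rangle$ is independent of $\phi$. It multiplies $\langle Y_S\rangle^*$, which vanishes because $\langle[B,\ln P]\rangle=0$ and $\langle D_s\rangle=0$. Cloud–cloud collisions have $\Delta h=0$.

*Entropy.* Here $Y=Y_S$ and $\chi=s$, which gives the last relation in Eq. (12).

*Equilibrium.* Let $K=\mathcal E-\mu N_c$ and $s=\beta(h-\mu)$. Then $D_s=\beta[B,K]$, with its mean subtracted for scattering. If $P\propto e^{-\beta K}$, that mean is zero, so $Y_S=0$ for every collision. Also $\Delta s=0$ for cloud–cloud collisions. Eq. (B1) then vanishes for all $G$ and $\chi$, as do the reversible terms, so the state (13) is stationary.

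Conversely, suppose $s=\beta(h-\mu)$ and the entropy production vanishes. Then $[B,\ln P+\beta K]=0$ for the growth collisions. Their $B$ span all the $\alpha_{\mathbf q}$, so the real function $\ln P+\beta K$ is constant. This completes the proof.

## Appendix C: Closed Form of the Fluctuation Potential

Fix the direction of $\mathbf k$, and first take $u=nU_t>0$. Write $\int_k=\int_0^\infty k^2dk/2\pi^2$ and $n_B=(e^{\beta E}-1)^{-1}$. Differentiating $w$ gives $\mu_{\rm fl}=\int_0^1dt\,U_tJ$, where

$$
J=\frac{4m^{3/2}u^{3/2}}{3\pi^2}+\int_k\frac eE\,n_B-T\int_k\frac{\Theta(k_c-k)}{e+2u}. \tag{C1}
$$

The first term is the LHY contribution. The second can be summed over Matsubara frequencies, a method that also yields Hurwitz functions for relativistic gases [22].

Let $\mathcal G(\omega)=e/(E^2+\omega^2)$ and $\omega_l=2\pi Tl$. Then

$$
\frac eE\,n_B=\lim_{L\to\infty}\Big[T\sum_{|l|\le L}-\int_{|\omega|<\omega_{L+1/2}}\frac{d\omega}{2\pi}\Big]\Big(\mathcal G-\frac1e\Big), \tag{C2}
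$$

since the constant $1/e$ cancels for each $L$.

The remainder at finite $L$ is a midpoint-rule error, bounded by a constant times $T^2\int_{\omega_{L+1/2}}^\infty|\mathcal G''|\,d\omega$. We have $|\mathcal G''|\le6e/(e^2+\omega^2)^2$, whose $k$ integral is proportional to $\omega^{-3/2}$. The integrated remainder is therefore $O(L^{-1/2})$, and the limit commutes with $\int_k$.

Factor $E^2+\omega^2=(e+b_+)(e+b_-)$, where $b_++b_-=2u$ and $b_+b_-=\omega^2$. Partial fractions and the integral $\int_k[(e+b)^{-1}-e^{-1}]=-(2m)^{3/2}\sqrt b/4\pi$ give

$$
I(\omega)\equiv\int_k\Big(\mathcal G-\frac1e\Big)=-\frac{(2m)^{3/2}}{4\pi}\,\frac{b_+^{3/2}-b_-^{3/2}}{b_+-b_-}=-\frac{m^{3/2}}{2\pi}\Big[\sqrt{u+|\omega|}+\frac u{\sqrt{u+|\omega|}}\Big]. \tag{C3}
$$

The last step uses $(\sqrt{b_+}+\sqrt{b_-})^2=2(u+|\omega|)$.

For $\sigma>-1$ and $\sigma\ne1$,

$$
\lim_{L\to\infty}\Big[\sum_{l=1}^L(y+l)^{-\sigma}-\int_0^{L+1/2}(y+l)^{-\sigma}dl\Big]=\zeta(\sigma,1+y)+\frac{y^{1-\sigma}}{1-\sigma}.
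$$

This is immediate for $\sigma>1$, and both sides are analytic for $\mathrm{Re}\,\sigma>-1$. Applying it with $\sigma=\pm\frac12$ yields

$$
\int_k\frac eE\,n_B=TI(0)-\frac{m^{3/2}T}\pi\sqrt{2\pi T}\,\Big[\zeta(-\tfrac12,1+y)+y\,\zeta(\tfrac12,1+y)+\frac83y^{3/2}\Big]. \tag{C4}
$$

The $y^{3/2}$ term cancels the LHY term of Eq. (C1) exactly. The remaining pieces are elementary:

$$
TI(0)-T\int_k\frac{\Theta(k_c-k)}{e+2u}=-\frac{mT}{\pi^2}\Big[k_c+\kappa\arctan\frac\kappa{k_c}\Big].
$$

Together these give Eq. (21) for $u>0$.

To continue to $u\le0$, observe that $E^2\ge-u^2$ and

$$
\frac{\sinh(E/2T)}{E/2T}=\prod_{l\ge1}\Big(1+\frac{E^2}{\omega_l^2}\Big).
$$

The c-field part of Eq. (7) is therefore real and analytic for $u>-2\pi T$. The cloud parts are real and analytic for $u>-e_c/2$. Eq. (21) is analytic on the same range, with $\kappa\arctan(\kappa/k_c)=-|\kappa|\,\mathrm{artanh}(|\kappa|/k_c)$ for $u<0$. The identity thus extends to the whole range (23).

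Finally, Eq. (22) follows from

$$
\zeta(-\tfrac12,1+y)+y\,\zeta(\tfrac12,1+y)=\zeta(-\tfrac12)+\tfrac32\zeta(\tfrac12)\,y-\tfrac58\zeta(\tfrac32)\,y^2+\dots,
$$

together with $\zeta(-\frac12)=-\zeta(\frac32)/4\pi$ and the angular averages $0$, $1/5$ and $2/35$ of $P_2$, $P_2^2$ and $P_2^3$.

## References

[1] L. Chomaz *et al.*, Rep. Prog. Phys. **86**, 026401 (2023).

[2] N. P. Proukakis, G. Rigopoulos and A. Soto, arXiv:2407.20178.

[3] E. Zaremba, T. Nikuni and A. Griffin, J. Low Temp. Phys. **116**, 277 (1999).

[4] H. T. C. Stoof, J. Low Temp. Phys. **114**, 11 (1999).

[5] C. W. Gardiner and M. J. Davis, J. Phys. B **36**, 4731 (2003).

[6] A. S. Bradley, C. W. Gardiner and M. J. Davis, Phys. Rev. A **77**, 033616 (2008).

[7] S. J. Rooney, P. B. Blakie and A. S. Bradley, Phys. Rev. A **86**, 053634 (2012).

[8] *Reduced Reservoir Theory for Bose-Einstein Condensates and Vortex Mutual Friction*, arXiv:2612.32175.

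[9] D. Baillie and P. B. Blakie, arXiv:1207.3153; S. C. Cormack and D. A. W. Hutchinson, arXiv:1209.4402.

[10] J. L. Bohn and D. S. Jin, Phys. Rev. A **89**, 022702 (2014); R. R. W. Wang and J. L. Bohn, arXiv:2104.00724.

[11] S. S. Natu and R. M. Wilson, arXiv:1310.6386; V. Pastukhov, arXiv:1606.03047.

[12] E. B. Linscott and P. B. Blakie, Phys. Rev. A **90**, 053605 (2014).

[13] T. Bland *et al.*, Phys. Rev. Lett. **128**, 195302 (2022).

[14] A. R. P. Lima and A. Pelster, Phys. Rev. A **84**, 041604(R) (2011); **86**, 063609 (2012).

[15] E. Aybar and M. Ö. Oktel, Phys. Rev. A **99**, 013620 (2019); J. Sánchez-Baena, C. Politi, F. Maucher, F. Ferlaino and T. Pohl, Nat. Commun. **14**, 1868 (2023).

[16] J. Kusch, L. Chomaz and W. Kirkby, arXiv:2610.28621.

[17] K. L. Ng, M. B. Kruk and P. Deuar, arXiv:2603.02152.

[18] R. P. Feynman and H. Kleinert, Phys. Rev. A **34**, 5080 (1986).

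[19] G. Baym, J.-P. Blaizot, M. Holzmann, F. Laloë and D. Vautherin, Eur. Phys. J. B **24**, 107 (2001); P. Arnold, G. Moore and B. Tomášik, Phys. Rev. A **65**, 013606 (2001); A. Bastianello, M. Arzamasovs and D. M. Gangardt, arXiv:2003.11833.

[20] M. Grmela and H. C. Öttinger, Phys. Rev. E **56**, 6620 (1997); H. C. Öttinger, Phys. Rev. A **82**, 052119 (2010).

[21] A. Mielke, Nonlinearity **24**, 1329 (2011).

[22] B. Klajn, arXiv:1311.2512.
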